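\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Es}{\mathbb E^{*}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\be}{\mathbf e}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\sin0}{}
\begin{document}

\title{Proof of first-order transition in Bonabeau social hierarchy model
with individually different abilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent Abstract:
We treat the square-lattice model of Bonabeau et al, with Stauffer's
feedback and any bounded distribution of abilities, without a mean-field
approximation. The transition between egalitarian and hierarchical
societies is proved to be of first order wherever it occurs. The line on
which the egalitarian state loses its stability is found exactly. The
transition line does not start at the origin, as simulations had suggested:
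with a long enough but finite memory, the society is hierarchical at every
positive concentration.

\section{Introduction}

In the model of Bonabeau et al \cite{bonabeau}, people walk on a lattice,
fight when they meet, and become more likely to win after recent victories.
Stauffer \cite{stauffer,review} fed the measured inequality back into the
fights and saw a jump from an egalitarian to a hierarchical society as the
concentration increased. Schulze and Stauffer \cite{schulze} added permanent
abilities. Their simulations kept the jump and gave a nearly straight
transition line through the origin of the plane of concentration and
forgetting rate. Hysteresis was seen on the complete graph \cite{malarz}.

The closest analytical work is by Lacasa and Luque \cite{lacasa}. In
mean-field equations for two individuals they found an egalitarian state
which is stable at all concentrations, and a hierarchical state born in a
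saddle-node bifurcation. Li \cite{li} studied mean-field stability on fully
occupied graphs, and P\'osfai and D'Souza \cite{posfai} combined talent with
experience; neither has the feedback. We know of no proof of the transition
in the lattice model.

The present note gives such a proof, with and without abilities. It also
corrects two parts of the accepted picture. The egalitarian state is not
always stable, and the transition line does not reach the origin. Both
effects come from fluctuations, which the mean-field equations omit.

\section{Old Model}

On an $L\times L$ periodic square lattice, $N=\fl{pL^2}$ individuals are put
on random distinct sites, $0<p\le1$. Individual $i$ has a history $h(i)$,
initially zero, and a permanent ability $a(i)$. In one attempt, a random
individual $i$ picks a random neighbouring site and moves there if it is
empty. If $k$ sits there, $i$ attacks and wins with probability
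$$q=\frac1{1+e^{-\sigma\Delta}},\qquad
\Delta=h(i)+a(i)z-h(k)-a(k)z' ,$$
where $z,z'$ are drawn afresh for each fight. The two exchange places if the
attacker wins, and stay otherwise. The winner's $h$ rises by one and the
loser's falls by one.

An iteration consists of $N$ attempts, after which all histories are
multiplied by $\rho=1-f$, $0<f<1$. Iteration $n=0,1,\dots$ uses
$\sigma=\sigma_n$. We set $\sigma_0=\dots=\sigma_9=\sigma_{\rm in}\in(0,1]$;
the usual start is $\sigma_{\rm in}=1$. For $n\ge9$,
$$\sigma_{n+1}^2=\langle q^2\rangle-\langle q\rangle^2 ,$$
averaged over the fights of iteration $n$ (zero if there are none). This is
the second model of \cite{schulze}, with the random updating order described
in \cite{lacasa}. The program printed in \cite{review} uses a fixed order
instead.

The abilities are independent with a common law, and so are the factors $z$.
We assume only $|az|\le A<\infty$, and put
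$$v=2\,{\rm Var}(az),\qquad b^2=2(\E z)^2\,{\rm Var}(a).$$
The \emph{standard model} has $a=0$, so $v=b=0$. The \emph{uniform
abilities} of \cite{schulze} have $a$ uniform in $[-5,5]$ and $z$ uniform in
$[0,1]$, so $v=50/9$ and $b^2=25/6$.

\section{New Methods}

First, we separate the motion from the fights. Give each individual a
Poisson clock of rate one for its attempts. This leaves the law of the
sequence of attempts unchanged. Iteration $n$ then ends at a time which
tends in probability to $n+1$ as $L\to\infty$.

Put on each site $x$ a token with an occupation number $\eta_x\in\{0,1\}$,
an ability $a_x$ and a history $h_x$. Empty tokens carry a dummy ability and
$h=0$. Let each edge ring at rate $1/2$. Each ring carries a fair coin, two
factors $z,z'$ and a uniform random number $\omega$. If both tokens on the
edge are occupied, they fight and $\omega$ decides the winner. Then, whether
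or not there was a fight, the tokens are exchanged if the coin shows heads.

\begin{lemma}\label{stir}
This construction gives the model of Section 2, if the winner is called the
attacker on heads and the loser is called the attacker on tails.
\end{lemma}

\begin{proof}
A jump to an empty neighbour has rate $1/4$ in both descriptions. Let $i,k$
be neighbours, and let $q$ be the probability that $i$ beats $k$, given
$z,z'$. In Section 2, $i$ wins with an exchange (as attacker) at rate $q/4$,
and wins without an exchange (as defender) at rate $q/4$. The two rates for
$k$ are $(1-q)/4$. The rings give the same four rates.
\end{proof}

Thus, whatever $\sigma$ and the histories are, the tokens perform the
ordinary stirring process \cite{liggett}.

\medskip
Second, we take $L\to\infty$. This must be done before $n\to\infty$, since
on a finite lattice $\sigma=0$ is absorbing. Run the construction on
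$\mathbb Z^2$, with sites independently occupied with probability $p$, with a
given sequence $\sigma_n$, and with forgetting at integer times. Before time
$T$, an edge can be influenced only through chains of rings on equal or
touching edges, ordered in time. The expected number of such chains of length
$l$ is at most $(7T/2)^l/l!$. So the cluster of these rings is almost surely
finite, and the process is well defined. Stirring only permutes the tokens.
Hence at each time the $\eta_x,a_x$ are independent, with their initial laws,
and are independent of the ring times and coins.

Let $\be=(1,0)$. Write $\Es$ for the expectation at a given time conditioned
on $\eta_0=\eta_\be=1$, and $\|\cdot\|$ for its $L^2$ norm. At time $t$, with
fresh $z,z'$, put
$$H=h_0-h_\be,\qquad B=(a_0-a_\be)\,\E z,$$
$$\Delta=H+a_0z-a_\be z',\qquad \tau=\tanh(\sigma_{\fl t}\Delta/2).$$
Here $\tau$ is the mean gain of the individual at $0$ in a fight with the one
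at $\be$. Also $\|B\|=b$.

\begin{lemma}\label{limit}
For each $n$, the value of $\sigma_n$ on the finite lattice converges in
probability, as $L\to\infty$, to the deterministic value given by
$\sigma_0=\dots=\sigma_9=\sigma_{\rm in}$ and
\begin{equation}\label{rec}
\sigma_{n+1}^2=\frac14\int_n^{n+1}\Es\tau^2(t)\,dt\qquad(n\ge9).
\end{equation}
\end{lemma}

\begin{proof}
Assume convergence for $\sigma_0,\dots,\sigma_n$. Build the finite system
from the rings in an $L\times L$ box of $\mathbb Z^2$. Add or remove randomly
chosen individuals to make their number $N$; in probability this alters
$o(L^2)$ sites. Call an edge $\zeta$-good if:
\begin{itemize}
\item its cluster up to time $n+1$ lies within distance $1/\zeta$;
\item no ring of this cluster, and no ring of the edge before time $n+2$, is
within $\zeta$ of an integer time;
\item changing $\sigma_0,\dots,\sigma_n$ by at most $\zeta$ changes no winner
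in the cluster, and changes no $q$ there by more than $\sqrt\zeta$.
\end{itemize}
The cluster is finite and almost surely no $\omega$ equals its threshold. So
an edge is good with probability tending to one as $\zeta\to0$.

With probability tending to one as $L\to\infty$, the two systems have the
same fights, with $q$ equal up to $\sqrt\zeta$, on all good edges farther
than $1/\zeta+1$ from the boundary and from the altered sites. By the ergodic
theorem and the Cauchy--Schwarz inequality, the number of rings on the other
edges before time $n+2$, divided by $L^2$, vanishes as $L\to\infty$ and then
$\zeta\to0$. The ergodic theorem now shows that $L^{-2}\sum q^l$, summed over
the fights of iteration $n$, converges for $l=0,1,2$ to its mean per site on
$\mathbb Z^2$.

On $\mathbb Z^2$ each edge has fights at the constant mean rate $p^2/2$.
Either party is the attacker with probability $1/2$, so $q=(1\pm\tau)/2$ with
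a fair independent sign. This gives $\langle q\rangle=1/2$ and (\ref{rec}).
\end{proof}

From now on $\sigma_n$ is this limit. We fix $f_1>0$ and take $f\ge f_1$.
The letters $c,C$, with or without subscripts, denote positive constants
which depend only on $A$ and $f_1$. In particular they do not depend on $p$.
Put
$$S_n=\sum_{j=0}^n\rho^j\sigma_{n-j}.$$

\medskip
Third, we need some rough bounds.

\begin{lemma}\label{rough}
Let $n\le t<n+1$.

(i) $\Es H^4\le C$ and $\Es\Delta^4\le C$.

(ii) $\Es H^2\ge c$ if $t\ge n+1/2$.

(iii) $c_0\sigma_n\le\sigma_{n+1}\le C_0\sigma_n$ for $n\ge9$, with
$c_0<1<C_0$.

(iv) If $Y$ is a function of the occupation numbers at time $t$ and
$|Y|\le5$, then $|\Es[YHB]|\le CS_n$.
\end{lemma}

\begin{proof}
Follow backwards the token which is at $x$ at time $t$. The rings touching it
form a Poisson process of rate 2. Let $D_x$ count them, a ring at time $s$
having weight $\rho^{n-\fl s}$. Then $|h_x|\le D_x$. The variable $D_x$ is
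independent of the occupation numbers, has mean at most $2/f$, and has fourth
moment at most $C$. This proves (i). With $|\tau|\le\sigma_n|\Delta|/2$ it
also gives the upper bound in (iii).

Let $t\ge n+1/2$ and $l=\lceil A\rceil+1$. With probability at least
$e^{-7/2}4^{-l}/l!$, during $(n,t]$ the edge $\{0,\be\}$ rings exactly $l$
times and the six edges touching it do not ring. On this event the individual
with the larger history at time $n$ (either one in case of a tie) wins all
$l$ fights with probability at least $(1+e^{2A})^{-l}$. Then $|H|\ge2A+2$, so
$|\Delta|\ge2$ and $|\tau|\ge\sigma_n\tanh1$. This proves (ii) and the lower
bound in (iii).

For (iv), let $\mathcal G$ be generated by all the randomness except the
numbers $\omega$. It determines $Y$, $B$, and who fights whom and when. The
gain in a fight of iteration $m$ has, given $\mathcal G$, a mean of modulus
at most $\sigma_m(D+D'+2A)/2$. Here $D,D'$ are the weighted ring counts of
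the two tokens just before that fight. Therefore
$$|\E[h_x(t)\mid\mathcal G]|\le
\sum\rho^{n-m}\sigma_m(D+D'+2A)/2 ,$$
where the sum runs over all past rings touching the token, and $m$ is the
iteration of the ring. The right side depends only on ring times and coins.
Going backwards, these rings come at rate 2. At each of them $D$ and $D'$
depend only on earlier rings and have mean at most $2/f$. So the right side
has mean at most $2(2/f+A)S_n$. Since $YB$ is bounded, (iv) follows.
\end{proof}

Fourth, we derive an exact identity which holds for all values of $\sigma$.
Let $\cN$ be the set of the four neighbours of the origin. Consider the walk
on $\mathbb Z^2\setminus\{0\}$ with generator
$$\cL g(y)=\frac12\sum_{y'\sim y,\ y'\ne0}[g(y')-g(y)].$$
Let $\pi_u$ be its law at time $u$, started uniformly on $\cN$, and put
$P(u)=\pi_u(\cN)$. This is the probability that two neighbouring tokens are
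again neighbours a time $u$ later. Since $\cL$ is symmetric and nonpositive,
$P$ decreases and $\sum_y\pi_u(y)^2=P(2u)/4$. Define
$$\Gamma_u=2P(u)+4\sum_{y\ne0,\be}\pi_u(y)\,\eta_y .$$
From $\pi_u(\be)=P(u)/4$ and the independence of the $\eta_y$ we get
$2P(u)\le\Gamma_u\le5$ and
\begin{equation}\label{gam}
\begin{split}
k(u):=\Es\Gamma_u&=4p+(2-p)P(u),\\
\|\Gamma_u-k(u)\|&\le2\sqrt{p(1-p)P(u)} .
\end{split}
\end{equation}

\begin{lemma}\label{ident}
With $j=\fl t-\fl s$, and with the brackets evaluated at time $s$,
\begin{align}
\Es H^2(t)&=\int_0^t\rho^{2j}\,\Es[\Gamma_{t-s}(1+\tau H)]\,ds,\label{idH}\\
\Es\Delta^2(t)&=v+\Es H^2(t)+\int_0^t\rho^{j}\,\Es[\Gamma_{t-s}\,\tau B]\,ds.
\label{idD}
\end{align}
\end{lemma}

\begin{proof}
Write $H_{xy},B_{xy},\tau_{xy}$ for the analogues of $H,B,\tau$ on other
pairs of sites. Consider $\Phi_{xy}=\eta_x\eta_yH_{xy}^2$ and a ring on
$\{x,x'\}$ with $x'\ne y$. If there is a fight, let $\xi=\pm1$ be the gain of
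the individual at $x$. Then
$$(H_{xy}+\xi)^2+(H_{x'y}-\xi)^2-H_{xy}^2-H_{x'y}^2=2(1+\xi H_{xx'}).$$
(This cancellation, summed over all pairs, is also used in \cite{li}.) The
coin is fair and independent of $\xi$. So the mean change of $\Phi_{xy}$ is
$$\tfrac12(\Phi_{x'y}-\Phi_{xy})+\eta_x\eta_{x'}\eta_yX_{xx'},\qquad
X_{xx'}=1+\tau_{xx'}H_{xx'} ,$$
averaged over $z,z'$. If $x\sim y$, a ring on $\{x,y\}$ gives the mean change
$4\eta_x\eta_yX_{xy}$.

By translation invariance, $g(y,t)=p^{-2}\E\Phi_{0y}(t)$ therefore obeys,
between integer times,
\begin{align*}
\partial_tg(y)=\cL g(y)&+\frac12\sum_{x\sim0,\,x\ne y}\Es_{0x}[\eta_yX_{0x}]
+\frac12\sum_{x\sim y,\,x\ne0}\Es_{yx}[\eta_0X_{yx}]\\
&+2\cdot1_{\cN}(y)\,\Es_{0y}X_{0y}.
\end{align*}
The subscripts of $\Es$ show the pair conditioned to be occupied. At integer
times $g$ is multiplied by $\rho^2$, and initially $g=0$. All terms are
bounded, and $\cL$ is a bounded operator, so Duhamel's formula applies.

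By lattice symmetry $\Es H^2$ is the average of $g$ over $\cN$. So the source
terms at time $s$ are to be summed against $\rho^{2j}\pi_{t-s}(y)$. The two
sums over $x$ are exchanged by $y\to-y$, and the four directions of $x$
contribute equally. Together they give
$4\sum_{y\ne0,\be}\pi_{t-s}(y)\Es[\eta_yX]$. The last term gives
$2P(t-s)\Es X$. This proves (\ref{idH}).

Now take $\Phi_{xy}=2\eta_x\eta_yH_{xy}B_{xy}$. Since
$B_{xy}-B_{x'y}=B_{xx'}$, the same equations hold with $X=\tau B$ and with
$\rho$ in place of $\rho^2$. Finally $\Es\Delta^2=v+\Es H^2+2\Es[HB]$, which
gives (\ref{idD}).
\end{proof}

\section{Results}

Let $w(u)$ be the function which equals $\rho^{2u}$ at integers $u\ge0$ and
is linear in between. The phase diagram is governed by the number
\begin{equation}\label{V}
V(p,f)=v+\int_0^\infty w(u)k(u)\,du
=v+2p\,\frac{1+\rho^2}{1-\rho^2}+(2-p)J,
\end{equation}
where $J=\int_0^\infty w(u)P(u)\,du$. By Lemma \ref{ident}, $V$ is the
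long-time mean of $\Delta^2$ over the fights of a society with $\sigma=0$.
Since $P\le1$, $V$ increases strictly with $p$. Thus $V=16$ on the line
\begin{equation}\label{line}
p_*(f)=\frac{16-v-2J}{2(1+\rho^2)/(1-\rho^2)-J}.
\end{equation}

We call the society \emph{egalitarian} if $\sigma_n\to0$, and
\emph{hierarchical} if $\liminf\sigma_n>0$.

\begin{theorem}[Exact limit of stability]\label{T1}
If $V<16$, that is $p<p_*(f)$, the society is egalitarian for all
sufficiently small $\sigma_{\rm in}$, and $\sigma_{n+1}/\sigma_n\to\sqrt V/4$.
If $V\ge16$, it is hierarchical for every $\sigma_{\rm in}>0$.
\end{theorem}

\begin{theorem}[First-order transition]\label{T2}
Take the usual start $\sigma_{\rm in}=1$. There are $\delta,\varepsilon>0$,
depending only on $A$ and $f_1$, such that for all $0<p\le1$ and
$f_1\le f<1$:

(i) either $\sigma_n\ge\delta$ for all $n$, or $\sigma_n\to0$ exponentially
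fast;

(ii) the first case occurs whenever $V\ge16-\varepsilon$.
\end{theorem}

So the order parameter $\liminf\sigma_n$ takes no value strictly between $0$
and $\delta$. It jumps by at least $\delta$ on every path in $f\ge f_1$ from
one phase to the other, and $f_1$ is arbitrary. The jump comes strictly
before the line (\ref{line}). In the strip $16-\varepsilon\le V<16$ both
societies occur, depending on the start. This proves on the lattice the
bistability found in \cite{lacasa}. In contrast to their mean-field result,
the bistability ends at $V=16$. The next theorem shows that both phases
exist.

\begin{theorem}[Phase diagram]\label{T3}
For every $\sigma_{\rm in}$ the following holds.

(i) The society is hierarchical at every $p>0$ if
$$-\ln(1-f)\le8\exp[-\pi(20-v)/4].$$
This covers $f\le1.2\times10^{-6}$ in the standard model, and
$f\le9.4\times10^{-5}$ with uniform abilities.

(ii) For all $f\ge0.1$, the society is egalitarian if $p\le0.04$ in the
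standard model, and if $p\le0.005$ with uniform abilities.
\end{theorem}

\subsection*{Growth of a small inequality}

Put $r_n=16\sigma_{n+1}^2/\sigma_n^2$ and
$Q_n=\sum_{j=0}^n(j+1)\rho^j\sigma_{n-j}^2$. We claim that for $n\ge9$
\begin{align}
|r_n-V|&\le C(S_n+\rho^n),\label{up}\\
r_n&\ge V+c\,\sigma_n-C(Q_n+\rho^n).\label{low}
\end{align}
The positive linear term in (\ref{low}) is the cause of the first-order
transition. Reinforcement raises the spread of the histories at order
$\sigma$, while the saturation of $q$ acts only at order $\sigma^2$.

To prove the claim, let $M_n=\int_n^{n+1}\Es\Delta^2\,dt$. From
$x^2-\frac23x^4\le\tanh^2x\le x^2$, Eq.(\ref{rec}) and Lemma \ref{rough}(i),
$$M_n-C\sigma_n^2\le r_n\le M_n .$$
The average of $\rho^{2(\fl t-\fl{t-u})}$ over $t\in[n,n+1)$ is $w(u)$.
Extending the $s$-integral in (\ref{idH}) to negative times adds at most
$C\rho^n$ to the term without $\tau$. Hence Lemma \ref{ident} gives
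$M_n=V+T_n+O(\rho^n)$, where
$$T_n=\int_n^{n+1}dt\int_0^tds\;\rho^j\,
\Es[\Gamma_{t-s}\,\tau\,(\rho^jH+B)] .$$
At time $s$ we have $|\tau|\le\sigma_{n-j}|\Delta|/2$. So $|T_n|\le CS_n$,
which proves (\ref{up}).

Next write $m=n-j$ and use
$|\tau-\sigma_m\Delta/2|\le\sigma_m^3|\Delta|^3/24$. The mean of $\Delta$
over $z,z'$ is $H+B$. Dropping the index of $\Gamma$,
\begin{align*}
\Es[\Gamma\tau(\rho^jH+B)]
&\ge\frac{\sigma_m}2\,\Es\big[\Gamma\{\rho^jH^2+B^2+(1+\rho^j)HB\}\big]
-C\sigma_m^3\\
&\ge\frac{\sigma_m}2\,\rho^j\,\Es[\Gamma H^2]-CS_m^2 .
\end{align*}
The second step uses Lemma \ref{rough}(iv) and $\sigma_m\le\min(1,S_m)$.

Of the nonnegative terms keep only those with $n+\frac12\le s\le t$. There
$j=0$ and $\Gamma\ge2P(1)\ge2e^{-3/2}$, and $\Es H^2\ge c$ by Lemma
\ref{rough}(ii). They contribute at least $c\sigma_n$ to $T_n$. For the
errors, the Cauchy--Schwarz inequality gives
$S_m^2\le f^{-1}\sum_i\rho^i\sigma_{m-i}^2$, so
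$\sum_j\rho^jS_{n-j}^2\le Q_n/f$. This proves (\ref{low}).

\subsection*{Proof of Theorems \ref{T1} and \ref{T2}}

\emph{A trap near zero.} Let $V\le16-\varepsilon'$ with $\varepsilon'>0$. We
show that there is $\delta_2>0$, depending only on $A,f_1,\varepsilon'$, such
that $\sigma_m<\delta_2$ for a single $m\ge9$ forces exponential decay.

Since $\sigma_i\le1$, for $n\ge m+l$ we have
$$S_n\le f^{-1}\Big(\max_{m\le i\le n}\sigma_i+\rho^l\Big).$$
Choose $l$ large and $\mu$ small, so that the right side of (\ref{up}) is at
most $\varepsilon'/2$ whenever $n\ge m+l$ and this maximum is at most $\mu$.
Put $\delta_2=\mu C_0^{-l}$. By Lemma \ref{rough}(iii), $\sigma_i\le\mu$ for
$m\le i\le m+l$. By induction,
$\sigma_{n+1}^2\le(1-\varepsilon'/32)\sigma_n^2$ for all $n\ge m+l$. Then
$S_n\to0$, and (\ref{up}) gives $r_n\to V$. With $m=9$ this proves the first
half of Theorem \ref{T1}.

\medskip
\emph{A barrier.} Now let $V\ge16-\varepsilon$ with $\varepsilon\ge0$. By
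Lemma \ref{rough}(iii), $r_n/16$ lies in $[c_0^2,C_0^2]$. On this interval
concavity gives
$$\ln x\ge\min\{\beta_1(x-1),\ \beta_2(x-1)\},$$
where $0<\beta_1<\beta_2$ are the slopes of the two chords through $x=1$. So
$x-1\ge x_+-x_-$ with $x_\pm\ge0$ implies $\ln x\ge\beta_1x_+-\beta_2x_-$.
Applied to (\ref{low}), this gives
$$\ln(\sigma_{n+1}/\sigma_n)\ge c\,\sigma_n-C(\varepsilon+Q_n+\rho^n).$$
We sum over $m\le n<m'$, where $m\ge9$. The values $\sigma_i\le1$ with $i<m$
contribute at most $\sum_jj(j+1)\rho^j\le C$ to $\sum Q_n$. The others
contribute at most $f^{-2}\sum_{m\le n<m'}\sigma_n^2$. Thus
\begin{equation}\label{sum}
\ln\frac{\sigma_{m'}}{\sigma_m}\ge
\sum_{n=m}^{m'-1}\big(c_1\sigma_n-C_1\sigma_n^2-C_1\varepsilon\big)-C_2 ,
\end{equation}
with constants independent of $\varepsilon,m,m'$. Choose
$$\sigma_*=\min\Big(1,\frac{c_1}{2C_1}\Big),\qquad
\delta_1=c_0\sigma_*e^{-C_2},\qquad\varepsilon=\frac{c_1\delta_1}{2C_1}.$$
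Each summand in (\ref{sum}) is then nonnegative when
$\delta_1\le\sigma_n\le\sigma_*$.

Suppose that $\sigma_i\ge\sigma_*$ for some $i\ge9$, and let $m'>i$ be the
first later time with $\sigma_{m'}<\delta_1$. Let $m-1$ be the last time
before $m'$ with $\sigma_{m-1}\ge\sigma_*$. Then $\sigma_m\ge c_0\sigma_*$,
and $\delta_1\le\sigma_n<\sigma_*$ for $m\le n<m'$. Now (\ref{sum}) gives
$\sigma_{m'}\ge c_0\sigma_*e^{-C_2}=\delta_1$, a contradiction. Hence, once
$\sigma_n$ has been at least $\sigma_*$, it never falls below $\delta_1$.

For the usual start $\sigma_9=1\ge\sigma_*$, so this proves Theorem
\ref{T2}(ii). If $V<16-\varepsilon$, the trap with $\varepsilon'=\varepsilon$
applies. Taking $\delta=\min(\delta_1,\delta_2)$ proves Theorem \ref{T2}(i).

Finally let $V\ge16$ and let $\sigma_{\rm in}$ be arbitrary. If
$\sigma_n<\sigma_*$ for all $n\ge9$, then (\ref{sum}) with $\varepsilon=0$
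gives
$$\ln(\sigma_{m'}/\sigma_9)\ge\frac{c_1}2\sum_{n=9}^{m'-1}\sigma_n-C_2 .$$
This first shows $\sigma_{m'}\ge\sigma_9e^{-C_2}$ for all $m'$. The sum then
diverges, which is impossible because $\sigma_{m'}\le1$. So $\sigma_n$
reaches $\sigma_*$, and stays at least $\delta_1$ afterwards. This completes
the proof of Theorem \ref{T1}. \qed

\subsection*{Long memory: proof of Theorem \ref{T3}(i)}

We compute $R(\lambda)=\int_0^\infty e^{-\lambda u}P(u)\,du$. The function
$\phi=(\lambda-\cL)^{-1}1_\cN$ equals $R$ on $\cN$. Extend it by $\phi(0)=R$.
Let $\nabla^2$ be the Laplacian of the full lattice and $1_0$ the indicator
of the origin. Then
$$(\lambda-\tfrac12\nabla^2)\phi=1_\cN+\lambda R\,1_0
=\nabla^21_0+(4+\lambda R)1_0 .$$
With $G=(\lambda-\frac12\nabla^2)^{-1}1_0$, this gives
$\phi=(2\lambda+4+\lambda R)G-2\cdot1_0$. The square-lattice Green function
has the classical value $G(0)=\kappa/(\lambda+2)$, where
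$$\kappa=\frac2\pi K\Big(\frac2{\lambda+2}\Big)$$
and $K$ is the complete elliptic integral of the first kind as a function of
the modulus. Also $\lambda G(0)<1$. Evaluating $\phi$ at the origin,
\begin{equation}\label{R}
R(\lambda)=\frac{2(\kappa-1)}{1-\lambda\kappa/(\lambda+2)} .
\end{equation}

Take $\lambda=-2\ln\rho$. Then $w(u)$ is the mean of $e^{-\lambda\hat u}$,
where $\hat u\in\{\fl u,\fl u+1\}$ is random with mean $u$. Jensen's
inequality and Hoeffding's lemma give
\begin{equation}\label{J}
R(\lambda)\le J\le e^{\lambda^2/8}R(\lambda).
\end{equation}
The complementary modulus is $k'=\sqrt{\lambda(\lambda+4)}/(\lambda+2)
\le\sqrt\lambda$, and $K\ge\ln(4/k')$ \cite[Sec.~19.9]{dlmf}. Hence
$\kappa\ge\pi^{-1}\ln(16/\lambda)$, and for every $p>0$
$$V>v+2J\ge v+4(\kappa-1)\ge v-4+\frac4\pi\ln\frac{16}\lambda .$$
The right side is at least 16 under the stated condition, and Theorem
\ref{T1} applies. \qed

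\medskip
The logarithm expresses the recurrence of planar random walks. However low
the concentration, two individuals who fight have typically met of the order
of $\ln(1/f)$ times within their memory. Since $\sigma$ is an average over
fights, these rematches alone sustain it. By Theorem \ref{T2}, it does not
even become small as $p\to0$.

\subsection*{Low concentration: proof of Theorem \ref{T3}(ii)}

For $0<\gamma<1$ put $I_\gamma=\int_0^\infty\gamma^{\fl u}P(u)\,du$ and
$$W_\gamma=\frac{4p}{1-\gamma}+(2-p)I_\gamma,\qquad
F_\gamma=2\sqrt{\frac{p(1-p)I_\gamma}{1-\gamma}} .$$
We prove a general criterion: the society is egalitarian if, for all
$\alpha\in[0,1]$,
\begin{equation}\label{crit}
v+2W_{\rho^2}+(\alpha W_{\rho^2}+F_{\rho^2})^2+b(\alpha W_\rho+F_\rho)
<16+\tfrac{32}3\alpha^2+8\alpha^4 .
\end{equation}

Let $\alpha,\bar H,\bar\Delta$ be the upper limits of
$\|\tau\|,\|H\|,\|\Delta\|$ as $t\to\infty$. They are finite by Lemma
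\ref{rough}. For $Y=H$ or $Y=B$, Eq.(\ref{gam}) and $|\tau|\le1$ give
$$|\Es[\Gamma_u\tau Y]|\le
\Big(k(u)\|\tau\|+2\sqrt{p(1-p)P(u)}\Big)\|Y\| .$$
Insert this in Lemma \ref{ident}. Use $j\ge\fl{t-s}$, and the
Cauchy--Schwarz inequality for the integral of $\sqrt P$. The result is
\begin{align*}
\bar H^2&\le W_{\rho^2}+(\alpha W_{\rho^2}+F_{\rho^2})\bar H,\\
\bar\Delta^2&\le v+\bar H^2+b(\alpha W_\rho+F_\rho).
\end{align*}
The first line implies
$\bar H^2\le2W_{\rho^2}+(\alpha W_{\rho^2}+F_{\rho^2})^2$. So $\bar\Delta^2$
is at most the left side of (\ref{crit}).

On the other hand, (\ref{rec}) gives $\limsup2\sigma_n\le\alpha$. The
function $\tanh^2\sqrt x$ is concave, so
$\|\tau\|\le\tanh(\sigma_{\fl t}\|\Delta\|/2)$. Therefore
$\alpha\le\tanh(\alpha\bar\Delta/4)$. If $\alpha>0$, then
$$\bar\Delta\ge\frac{4\,{\rm artanh}\,\alpha}\alpha
\ge4\Big(1+\frac{\alpha^2}3+\frac{\alpha^4}5\Big),$$
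and $\bar\Delta^2$ is at least the right side of (\ref{crit}). This is a
contradiction, so $\alpha=0$ and $\sigma_n\to0$.

It remains to insert numbers. We have $1/\kappa={\rm AGM}(1,k')$, the
arithmetic-geometric mean \cite[Sec.~19.8]{dlmf}. Three steps of this mean
and Eq.(\ref{R}) give
$$1.081<R(-\ln0.81)<1.082,\qquad R(-\ln0.9)<1.415 .$$
Now $I_\gamma\le R(-\ln\gamma)/\gamma$, and $I_\gamma$ increases with
$\gamma$. So $I_{\rho^2}<1.34$ and $I_\rho<1.58$ for $f\ge0.1$. Replacing
$8\alpha^4$ by its tangent at $\alpha=0.6$, the right side of (\ref{crit}) is
at least
$$12.88+6.91\alpha+10.66\alpha^2 .$$

In the standard model with $p\le0.04$ we have $W_{\rho^2}\le3.53$ and
$F_{\rho^2}\le1.07$. The left side is at most
$8.21+7.56\alpha+12.47\alpha^2$, which is smaller on $[0,1]$.

For uniform abilities and $p\le0.005$ we have $W_{\rho^2}\le2.79$,
$F_{\rho^2}\le0.38$, $W_\rho\le3.36$, $F_\rho\le0.57$ and $b\le2.05$. The
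left side is at most $12.45+9.01\alpha+7.79\alpha^2$. The difference
$0.43-2.10\alpha+2.87\alpha^2$ has a negative discriminant and is thus
positive. \qed

\subsection*{Comparison with the simulations}

At $f=0.1$, Eq.(\ref{J}) gives $1.081<J<1.089$. The stability limit
(\ref{line}) is then $p_*\simeq0.77$ in the standard model and
$p_*\simeq0.46$ with uniform abilities. The simulated jumps, near $0.32$
\cite{stauffer} and $0.182$ \cite{schulze}, lie between these values and the
bounds of Theorem \ref{T3}(ii).

The abilities enter the stability limit only through $v$. For $v\ge16$ there
is no egalitarian phase at any $p$ and $f$. This includes $z=1$ with $a$
uniform in $[-5,5]$, where $v=50/3$. That variant was reported in
\cite{schulze} to make little difference, but in the model treated here it
removes the transition. The memory times $1/f$ in Theorem \ref{T3}(i) exceed
the 5000 iterations used in \cite{schulze}, so those runs could not probe
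that region.

We have located the stability limit exactly, but the jump only within bounds.
We have not shown that the phase boundary is a single curve, or that
$\sigma_n$ converges in the hierarchical phase. The models of \cite{schulze}
with several groups are not covered, because copying the winner destroys the
stirring structure of Lemma \ref{stir}.

\end{document}
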